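\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsthm,amsfonts}
\usepackage{cite}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\indeg}{indeg}
\DeclareMathOperator{\outdeg}{outdeg}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title{\bf An elementary proof of the spectral correspondence for equilateral quantum graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Pankrashkin's theorem which expresses the spectrum
of a magnetic Schr\"odinger operator on an equilateral graph, and its point,
pure point, discrete and essential parts, through a discrete magnetic Laplacian
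and a Hill discriminant. Boundary triples and Krein's resolvent formula are replaced
by a remark on two surjective linear maps, and the band theory of Hill's equation
by the openness of entire functions. At the Dirichlet eigenvalues of the edges,
which the original proof leaves aside, we show that the formula for the spectrum
holds if no component of the graph is a finite tree, and can fail on every finite tree.
\end{abstract}

\section{Introduction}

A graph carries two natural kinds of operators: difference operators on its vertices
and differential operators on its edges, see e.g.~\cite{BK}.
If all edges are identical, the two spectral problems are related by a change of the spectral parameter.
For the free Laplacian this change is $z\mapsto\cos\sqrt z$. It was used in the theory of superconducting
networks~\cite{Al} and justified by von Below~\cite{vB} for finite graphs and by Cattaneo~\cite{Ca}
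for infinite ones; a duality between solutions in the presence of potentials is due to Exner~\cite{Ex}.

Pankrashkin~\cite[Theorem~5]{P06} allowed an edge potential, magnetic fluxes and $\delta$-couplings.
He showed that, away from the Dirichlet eigenvalues of an edge, the spectrum of the Schr\"odinger operator $\Lambda$
is $\eta^{-1}\big(\sigma(2\Delta_\Gamma)\big)$, where $\Delta_\Gamma$ is the discrete magnetic Laplacian
and $\eta$ is a Hill discriminant, and that the point, pure point, discrete and essential spectra
correspond in the same way. His proof constructs a boundary triple and then relies on two outside theories:
Krein's resolvent formula~\cite{DM}, and the band structure of Hill operators with singular potentials.
The result was later extended to other spectral types~\cite{BGP}, to other vertex conditions~\cite{Po},
to a unitary equivalence~\cite{P12,P13} and, for the free Laplacian, to weighted graphs~\cite{LP}.
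All these papers use boundary triples as well.

The proof below needs neither theory. On the space of functions which are continuous at the vertices
we consider two maps: the differential expression minus $z$, and the defect in the coupling condition.
Both are onto. The first one restricted to the kernel of the second is $\Lambda-z$, and the second one
restricted to the kernel of the first is a multiple of $2\Delta_\Gamma-\eta(z)$.
Either restriction is bijective exactly when the two kernels are complementary, and this is the relation
between the spectra. Since it holds for complex $z$, the spectral types follow from the fact that
$\eta$ is an open map. We use no Green identity, no formula for the resolvent of $\Lambda$,
no approximate eigenfunctions, and not even the self-adjointness of $\Lambda$.

The remark on two surjections is known from the theory of boundary value problems,
see \cite[Lemma~3.1]{AE} and cf.~\cite{Gr} and \cite[Proposition~A.1]{BB}. In~\cite{AE} it serves to describe
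an unperturbed operator; the saving here comes from applying it directly to the coupling condition.
The computation in lemma~\ref{lem-main} is, in operator notation, the one made in~\cite{P06}, and we carry it out in full.

One point of the statement in~\cite{P06} needs a correction. Read literally, it includes in the spectrum
also those Dirichlet eigenvalues which lie in $\eta^{-1}\big(\sigma(2\Delta_\Gamma)\big)$, although its proof
does not treat them. We prove this inclusion when no component of the graph is a finite tree
and give a counterexample on each finite tree (see section~\ref{sec-main}).
Section~\ref{sec-unit} is a supplement, not used in the proof: the same computation, with an operator
in place of $z$, gives the unitary equivalence found in~\cite{P12,P13}.

\section{Operators on an equilateral graph}\label{sec-op}

Let $\Gamma$ have countable sets $V$ of vertices and $E$ of oriented edges, with $e\in E$ going from
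$\imath(e)$ to $\tau(e)$. Loops and multiple edges are allowed. We assume that
$\deg v=\indeg v+\outdeg v$ is finite and positive for each $v$; the uniform bound required in~\cite{P06} is not needed.
The space $l^2(\Gamma)$ consists of the functions on $V$ with $\|h\|^2=\sum_v\deg v\,|h(v)|^2<\infty$.
Given real fluxes $\beta(e)$, set
\[
\Delta_\Gamma h(v)=\frac{1}{\deg v}\Big(\sum_{\imath(e)=v} e^{-i\beta(e)}h\big(\tau(e)\big)+
\sum_{\tau(e)=v} e^{i\beta(e)}h\big(\imath(e)\big)\Big).
\]
Fix $\alpha\in\RR$ and a real potential $U\in L^2[0,1]$. As in~\cite{P06}, one of the following conditions is assumed:
\begin{itemize}
\item[(A)] $\indeg v=\outdeg v$ for every $v\in V$;
\item[(B)] $U(x)=U(1-x)$.
\end{itemize}
Consider the Hilbert sums $\HH=\bigoplus_{e}L^2[0,1]$ and $\HH^2=\bigoplus_e H^2[0,1]$ and the bounded map
$L:\HH^2\to\HH$, $Lf=(-f_e''+Uf_e)$. The Schr\"odinger operator $\Lambda$ in $\HH$ is the restriction of $L$ to those $f$
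for which there is a function $h$ on $V$ such that
\begin{gather}
f_e(0)=h\big(\imath(e)\big),\quad e^{i\beta(e)}f_e(1)=h\big(\tau(e)\big),\qquad e\in E,\label{eq-cont}\\
\sum_{\imath(e)=v}f'_e(0)-\sum_{\tau(e)=v}e^{i\beta(e)}f'_e(1)=\frac{\alpha}{2}\,\deg v\;h(v),\qquad v\in V.\label{eq-coup}
\end{gather}

It is convenient to use vector notation and incidence operators, cf.~\cite{vBM}. For $f\in\HH^2$ the vectors
$f(x)=\big(f_e(x)\big)$ and $f'(x)=\big(f'_e(x)\big)$ lie in $l^2(E)$ and depend continuously on $f$,
since $H^2[0,1]$ embeds in $C^1[0,1]$. Define contractions $J_0,J_1:l^2(\Gamma)\to l^2(E)$ by
\[
J_0h(e)=h\big(\imath(e)\big),\qquad J_1h(e)=e^{-i\beta(e)}h\big(\tau(e)\big).
\]
Their adjoints are
\[
J_0^*p(v)=\frac1{\deg v}\sum_{\imath(e)=v}p(e),\qquad
J_1^*p(v)=\frac1{\deg v}\sum_{\tau(e)=v}e^{i\beta(e)}p(e).
\]
Hence $J_0^*J_0$ and $J_1^*J_1$ are the multiplications by $\outdeg/\deg$ and $\indeg/\deg$, and
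\begin{equation}\label{eq-J}
J_0^*J_0+J_1^*J_1=\id,\qquad J_0^*J_1+J_1^*J_0=\Delta_\Gamma.
\end{equation}
Condition~\eqref{eq-cont} reads $f(0)=J_0h$, $f(1)=J_1h$, and it forces $h$ to be
$\pi f:=J_0^*f(0)+J_1^*f(1)\in l^2(\Gamma)$. It defines a closed subspace $X\subset\HH^2$.
Introduce the bounded map
\[
N:X\to l^2(\Gamma),\qquad Nf=J_0^*f'(0)-J_1^*f'(1)-\frac{\alpha}{2}\,\pi f.
\]
By~\eqref{eq-coup}, $\dom\Lambda=\ker N$. This subspace is closed in $\HH^2$, so by the bounded inverse theorem
$z\notin\sigma(\Lambda)$ if and only if $\Lambda-z:\ker N\to\HH$ is bijective.

Following~\cite{P06}, we write $\sigma_\mathrm{p}$ for the set of eigenvalues, $\sigma_\mathrm{pp}$ for its closure,
$\sigma_\mathrm{disc}$ for the set of eigenvalues of finite multiplicity which are isolated in the spectrum, and
$\sigma_\mathrm{ess}=\sigma\setminus\sigma_\mathrm{disc}$.

\section{Pairs of surjections and their kernels}

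The following known fact of linear algebra takes the place of extension theory.

\begin{lemma}\label{lem-alg}
Let $T:X\to Y$ and $N:X\to G$ be surjective linear maps between vector spaces.
The restrictions $T:\ker N\to Y$ and $N:\ker T\to G$ have the same kernel, and one of them is surjective
if and only if the other is.
\end{lemma}

\begin{proof}
Both kernels equal $\ker T\cap\ker N$. As $T$ is onto, $T(\ker N)=Y$ holds if and only if
$\ker N+\ker T=X$. The last condition is symmetric in $T$ and $N$.
\end{proof}

\section{Edge solutions and the Hill discriminant}

Let $D$ be the operator $y\mapsto-y''+Uy$ in $L^2[0,1]$ defined on the functions $y\in H^2[0,1]$ with $y(0)=y(1)=0$.
For $z\in\CC$ let $c(x;z)$ and $s(x;z)$ solve $-y''+Uy=zy$ with $c=s'=1$ and $c'=s=0$ at $x=0$, so that $cs'-c's\equiv1$.
The function
\[
\eta(z)=c(1;z)+s'(1;z)+\alpha s(1;z)
\]
is the discriminant of the Kronig--Penney operator used in~\cite{P06}; that operator will play no role here.

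We need only textbook facts about a single interval, see e.g.~\cite[Chapters 1 and 2]{PT}.
The set $\sigma(D)$ is real, has no finite accumulation points and consists of the zeros of $s(1;\cdot)$.
For $z\notin\sigma(D)$ the map $(D-z)^{-1}:L^2[0,1]\to H^2[0,1]$ is bounded. The function $\eta$ is entire,
and it is not constant because $\eta(-k^2)=e^k\big(1+O(1/k)\big)$ as $k\to+\infty$.

\begin{lemma}\label{lem-acc}
Let $S\subset\CC$. A point $z\in\CC$ is an accumulation point of $\eta^{-1}(S)$ if and only if
$\eta(z)$ is an accumulation point of $S$.
\end{lemma}

\begin{proof}
Let $W$ run through the small discs centred at $z$. As $\eta$ is continuous and open, the sets $\eta(W)$ form a base
of neighbourhoods of $\eta(z)$. As the zeros of $\eta-\eta(z)$ are isolated,
$\eta\big(W\setminus\{z\}\big)=\eta(W)\setminus\{\eta(z)\}$. So $W\setminus\{z\}$ meets $\eta^{-1}(S)$ exactly when
$\eta(W)\setminus\{\eta(z)\}$ meets $S$.
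\end{proof}

We also use the solution $u(x;z)=s(1;z)c(x;z)-c(1;z)s(x;z)$, for which
\begin{equation}\label{eq-u}
u(0;z)=s(1;z),\quad u'(0;z)=-c(1;z),\quad u(1;z)=0,\quad u'(1;z)=-1.
\end{equation}
In case (B) the last two equalities give $u(x;z)=s(1-x;z)$, and then the second one gives $c(1;z)=s'(1;z)$.
Thus our assumption implies that
\begin{equation}\label{eq-AB}
J_0^*J_0=J_1^*J_1=\tfrac12\,\id\qquad\text{or}\qquad c(1;z)\equiv s'(1;z).
\end{equation}

\section{Comparison of the spectra of $\Lambda$ and $\Delta_\Gamma$}\label{sec-main}

\begin{lemma}\label{lem-main}
Let $z\in\CC\setminus\sigma(D)$ and let $T:X\to\HH$ be the restriction of $L-z$. Then $T$ and $N$ are surjective, the formula
\begin{equation}\label{eq-gamma}
\big(\gamma(z)h\big)(x)=\frac{u(x;z)J_0h+s(x;z)J_1h}{s(1;z)}
\end{equation}
defines a bounded bijection $\gamma(z):l^2(\Gamma)\to\ker T$, and
\begin{equation}\label{eq-key}
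2s(1;z)\,N\gamma(z)=2\Delta_\Gamma-\eta(z).
\end{equation}
\end{lemma}

\begin{proof}
Any $f\in\HH^2$ with $f(0)=f(1)=0$ lies in $X$ and has $\pi f=0$. Such functions suffice for the surjectivity:
$f=\big((D-z)^{-1}g_e\big)$ solves $Tf=g$, and $f(x)=x(1-x)^2J_0h+x^2(1-x)J_1h$ satisfies $Nf=J_0^*J_0h+J_1^*J_1h=h$.

By~\eqref{eq-u}, $\gamma(z)h\in\ker T$ and $\pi\gamma(z)h=h$. If $f\in\ker T$, then all components of $f-\gamma(z)\pi f$
lie in $\ker(D-z)=\{0\}$. So $\gamma(z)$ is a bijection onto $\ker T$. Finally, by~\eqref{eq-u},
\[
s(1;z)N\gamma(z)=J_0^*\big(J_1-c(1;z)J_0\big)+J_1^*\big(J_0-s'(1;z)J_1\big)-\frac\alpha2\,s(1;z),
\]
and this equals $\Delta_\Gamma-\frac12\eta(z)$ by~\eqref{eq-J} and~\eqref{eq-AB}.
\end{proof}

Now we can prove the main theorem of~\cite{P06}.

\begin{theorem}\label{th-main}
Put $\Sigma=\eta^{-1}\big(\sigma(2\Delta_\Gamma)\big)$ and let $\Sigma_0$ be the discrete set $\sigma(\Lambda)\cap\sigma(D)$.

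\textup{(i)} One has $\sigma(\Lambda)=\Sigma_0\cup\big(\Sigma\setminus\sigma(D)\big)$. For $z\notin\sigma(D)$,
\[
z\in\sigma_j(\Lambda)\iff\eta(z)\in\sigma_j(2\Delta_\Gamma),\qquad
j\in\{\mathrm{p},\mathrm{pp},\mathrm{disc},\mathrm{ess}\},
\]
and $\gamma(z)$ is an isomorphism of $\ker\big(2\Delta_\Gamma-\eta(z)\big)$ onto $\ker(\Lambda-z)$.

\textup{(ii)} If no connected component of $\Gamma$ is a finite tree, then $\sigma(\Lambda)=\Sigma_0\cup\Sigma$.
\end{theorem}

In (ii) orientations are ignored, and loops and multiple edges count as cycles.
The hypothesis always holds in case (A), since a finite tree has a vertex of degree one.

\begin{proof}
(i) Let $z\in\CC\setminus\sigma(D)$. The restriction of $T$ to $\ker N$ is $\Lambda-z$. By lemma~\ref{lem-main},
$\gamma(z)$ identifies the restriction of $N$ to $\ker T$ with a non-zero multiple of $2\Delta_\Gamma-\eta(z)$.
Lemma~\ref{lem-alg} now shows that $\gamma(z)$ maps $\ker\big(2\Delta_\Gamma-\eta(z)\big)$ onto $\ker(\Lambda-z)$, and that
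$\Lambda-z$ is bijective if and only if $2\Delta_\Gamma-\eta(z)$ is. This proves the claims on $\sigma$, on $\sigma_\mathrm{p}$ and on the eigenspaces.

Changing a set within $\sigma(D)$ does not change its accumulation points. Hence, by lemma~\ref{lem-acc},
$\sigma(\Lambda)$ accumulates at a point $z\in\CC$ if and only if $\sigma(2\Delta_\Gamma)$ accumulates at $\eta(z)$, and the same
is true for $\sigma_\mathrm{p}$. The statement for $\sigma_\mathrm{p}$ gives the claim on $\sigma_\mathrm{pp}$.
The statement for $\sigma$, together with the equality of multiplicities, gives the claim on $\sigma_\mathrm{disc}$,
and therefore on $\sigma_\mathrm{ess}$.

(ii) We have to show that each $\mu\in\Sigma\cap\sigma(D)$ lies in $\sigma(\Lambda)$. If $\sigma(2\Delta_\Gamma)$ accumulates at $\eta(\mu)$,
then the closed set $\sigma(\Lambda)$ accumulates at $\mu$, and we are done. Otherwise $\eta(\mu)$ is an eigenvalue of the bounded self-adjoint
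operator $2\Delta_\Gamma$; let $h$ be an eigenvector.

Put $\theta=s'(1;\mu)\in\RR$. As $s(1;\mu)=0$, the Wronskian gives $\eta(\mu)=\theta+1/\theta$. By~\eqref{eq-J},
$\id\pm\Delta_\Gamma=(J_0\pm J_1)^*(J_0\pm J_1)\ge0$, so $|\eta(\mu)|\le2$. Hence $\theta=\pm1$ and $\Delta_\Gamma h=\theta h$.
For $d=J_0-\theta J_1$ we have $d^*d=\id-\theta\Delta_\Gamma$, so $dh=0$. Thus $|h|$ is constant on each component,
and a component $C$ on which $h\ne0$ must be finite.

Not being a tree, $C$ has at least as many edges as vertices. The map $d$ from functions on the vertices of $C$ to functions on its edges
is not injective, hence not surjective, so there is $p\ne0$ with $d^*p=0$. The function $f(x)=s(x;\mu)p$
vanishes at $0$ and $1$ and satisfies $Nf=d^*p=0$ and $Lf=\mu f$. So $\mu$ is an eigenvalue of $\Lambda$.
\end{proof}

For the free Laplacian, the eigenfunctions used in the last step are well known, see~\cite{vB,Ca}.

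\begin{rem}
The hypothesis in (ii) does not appear in~\cite{P06}, but it cannot be dropped. Let $\Gamma$ be any finite tree,
for example a single edge, and let $U=0$, $\beta=0$, $\alpha\ne0$. Then $\eta(4\pi^2)=2$ and $\Delta_\Gamma$ fixes the constants, so $4\pi^2\in\Sigma$.
Suppose that $\Lambda f=4\pi^2f$, let $h$ be the vector of vertex values of $f$, and put $p=f'(0)$, $d=J_0-J_1$.
Since $f(1)=f(0)$ and $f'(1)=f'(0)$, the vertex conditions become $dh=0$ and $2d^*p=\alpha h$.
Then $\alpha\|h\|^2=2\langle dh,p\rangle=0$, so $h=0$ and $d^*p=0$. Removing the leaves one by one we get $p=0$, hence $f=0$.
As $\Lambda$ has compact resolvent, $4\pi^2\notin\sigma(\Lambda)$.
\end{rem}

\begin{rem}
The self-adjointness of $\Lambda$ comes as a by-product. Integration by parts shows that $\Lambda$ is symmetric, and by (i)
its resolvent set contains $-k^2$ for large $k$. In particular, $\Sigma\subset\sigma(\Lambda)\cup\sigma(D)\subset\RR$,
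so it does not matter whether the preimage under $\eta$ is taken in $\RR$ or in $\CC$.
\end{rem}

\section{Unitary equivalence}\label{sec-unit}

The unitary equivalence was obtained in~\cite{P12} from Naimark's dilation theorem and in~\cite{P13} from Stone's formula and
operator-valued Stieltjes integrals. One can reach it by treating a whole spectral subspace as a single eigenvector whose
eigenvalue is an operator. Such ``invariant pairs'' are familiar from nonlinear matrix eigenvalue problems, see e.g.~\cite{Kr},
and formula~\eqref{eq-F} below is an unnormalized form of the integral in~\cite{P13}.

\begin{lemma}\label{lem-pair}
Let $Z$ be a bounded self-adjoint operator in a Hilbert space $\KK$ with $\sigma(Z)\cap\sigma(D)=\emptyset$.
Then $F\mapsto\pi F$ is a bijection from the bounded operators $F:\KK\to\ker N\subset\HH^2$ with $\Lambda F=FZ$ onto the
bounded operators $R:\KK\to l^2(\Gamma)$ with $2\Delta_\Gamma R=R\,\eta(Z)$.
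\end{lemma}

\begin{proof}
For a bounded $F:\KK\to\HH^2$ write $F(x)k=(Fk)(x)$ and $F'(x)k=(Fk)'(x)$. The equation $LF=FZ$ is equivalent to
\[
F(x)k=F(0)k+xF'(0)k+\int_0^x(x-t)F(t)\big(U(t)-Z\big)k\,dt,\qquad k\in\KK.
\]
For given $F(0)$ and $F'(0)$ this Volterra equation has at most one bounded solution, as one sees by iteration,
and by the spectral theorem $F(0)c(x;Z)+F'(0)s(x;Z)$ is a solution. As $s(1;Z)$ is invertible, one may
prescribe $F(0)$ and $F(1)$ instead. So for each bounded $R$ there is exactly one bounded $F:\KK\to X$ with $LF=FZ$ and $\pi F=R$, namely
\begin{equation}\label{eq-F}
F(x)=\big(J_0R\,u(x;Z)+J_1R\,s(x;Z)\big)s(1;Z)^{-1}.
\end{equation}
By \eqref{eq-u}, \eqref{eq-J} and~\eqref{eq-AB},
\begin{align*}
NF\,s(1;Z)&=\Delta_\Gamma R-J_0^*J_0R\,c(1;Z)-J_1^*J_1R\,s'(1;Z)-\frac\alpha2\,R\,s(1;Z)\\
&=\Delta_\Gamma R-\frac12\,R\,\eta(Z).
\end{align*}
Thus $F$ takes values in $\ker N$ if and only if $2\Delta_\Gamma R=R\,\eta(Z)$.
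\end{proof}

For a self-adjoint operator $H$ denote by $H_I$ its part in $\ran 1_I(H)$. We use two standard consequences of the spectral theorem.
A bounded operator which intertwines two self-adjoint operators also intertwines their bounded Borel functions.
If it is invertible, then the unitary factor of its polar decomposition intertwines them too.

\begin{theorem}
Let $I$ be a bounded interval such that $\overline I\cap\sigma(D)=\emptyset$ and $\eta$ is injective on $I$, and let $\kappa:\eta(I)\to I$
be the inverse function. Then $\Lambda_I$ is unitarily equivalent to $\kappa\big((2\Delta_\Gamma)_{\eta(I)}\big)$.
\end{theorem}

\begin{proof}
Denote these two operators by $Z_1$, $Z_2$ and their spaces by $\KK_1$, $\KK_2$.
The inclusion $F_1:\KK_1\to\ker N$ is bounded by the closed graph theorem, and $\Lambda F_1=F_1Z_1$.
By lemma~\ref{lem-pair}, $R_1=\pi F_1$ intertwines $\eta(Z_1)$ and $2\Delta_\Gamma$. Hence it maps $\KK_1$ to $\KK_2$, and $Z_2R_1=R_1Z_1$.

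The inclusion $R_2:\KK_2\to l^2(\Gamma)$ satisfies $2\Delta_\Gamma R_2=R_2\,\eta(Z_2)$. By the same lemma, $R_2=\pi F_2$ with $\Lambda F_2=F_2Z_2$.
Hence $F_2$ maps $\KK_2$ to $\KK_1$, and $R_1F_2=\id$. Both $F=F_2R_1$ and $F=F_1$ satisfy $\Lambda F=FZ_1$ and $\pi F=R_1$,
so they coincide. Therefore $R_1:\KK_1\to\KK_2$ is an invertible operator intertwining $Z_1$ and $Z_2$.
\end{proof}

Since the zeros of $\eta'$ are isolated, $\RR\setminus\sigma(D)$ is a countable disjoint union of such intervals.
So the theorem describes the whole part of $\Lambda$ outside $\sigma(D)$.

\end{document}
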